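# The Limits of Robust Assortment Optimization Under Ranking-based Choice Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the robust assortment problem of Farias, Jagabathula, and Shah (2013), in which a firm maximizes its worst-case expected revenue over the ranking-based choice models that fit the sales of its $M$ past assortments. We prove that deciding whether some assortment is guaranteed to beat the best past assortment is $\Sigma_2^p$-complete. Unless the polynomial hierarchy collapses, the problem therefore has no compact mixed-integer formulation, and polynomially many calls to a mixed-integer solver cannot approximate it within $M^{1-\delta}$. This is nearly tight, because keeping the best past assortment achieves a factor of $M$. We then give two ways around this barrier. A compact formulation exists whenever few products have been withdrawn and later relaunched. For every history, polynomially many solver calls produce a lottery over assortments that is within $1-\epsilon$ of the best possible guarantee.

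> "Do not put all your eggs in one basket." – Proverb

## 1. Introduction

A ranking-based choice model describes a market by a probability distribution over preference orders. Each customer draws an order and selects the first available option in it. Every random utility model has this form, so a revenue guarantee that holds for ranking-based models requires no parametric assumption.

The cost of this generality is that sales data rarely identify the model. A firm that has offered a modest number of assortments can fit its records with many distributions, and these may disagree sharply about an assortment that it has never tried. The firm would like to know whether some new assortment is better than the status quo under all of them.

### 1.1. The Robust Optimization Approach

Farias, Jagabathula, and Shah (2013) proposed evaluating each assortment under the least favorable model that fits the data. This leads to the problem

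$$\max_{S\in\mathcal S}\ \min_{\lambda\in\mathcal U}\ \mathscr R^\lambda(S),\tag{RO}$$

where $\mathcal S$ is the collection of assortments, $\mathcal U$ is the set of models that fit the data, and $\mathscr R^\lambda(S)$ is expected revenue. Mišić (2016, p. 118) raised the problem of finding an efficiently solvable reformulation of (RO).

The closest earlier work is Sturt (2025). He showed that (RO) can strictly improve on every past assortment, and he solved two cases. His algorithm takes polynomial time when the number of past assortments is fixed, and his mixed-integer formulation has polynomial size when the past assortments are nested. Later work has examined other sources of information, including human expertise (Sturt 2026) and designed experiments under the multinomial logit model (Ahmadnejadsaein et al. 2026). To our knowledge, the existence of a compact formulation for general histories has remained open.

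Known hardness results do not settle the matter. It is NP-hard to approximate the best assortment under a given ranking-based model (Aouad et al. 2018), and it is NP-hard to fit such a model (Jagabathula and Rusmevichientong 2019). But NP-hardness is compatible with good formulations, and the first of these problems has one (Bertsimas and Mišić 2019). To exclude a formulation, one needs hardness at the second level of the polynomial hierarchy; see Woeginger (2021).

### 1.2. Main Questions

We begin with the general formulation question.

**Question 1.** *Can (RO) be solved, or usefully approximated, by a polynomial number of mixed-integer optimization problems of polynomial size?*

A store that both introduces and discontinues products will typically have assortments that are not nested. This motivates our second question.

**Question 2.** *Is there a compact formulation when products enter and leave the assortment over time?*

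Finally, a firm need not commit to a single assortment. It can draw one at random, or rotate among several.

**Question 3.** *Can randomization deliver the guarantee of (RO) for arbitrary histories?*

### 1.3. Contributions

First, we answer Question 1 in the negative (Theorem 1). It is $\Sigma_2^p$-hard to distinguish instances in which no assortment is guaranteed to improve on the status quo from instances in which some assortment is guaranteed to multiply revenue by $M^{1-\delta}$. Here $M$ is the number of past assortments, and the largest possible factor is $M$. The result holds even when the data come from two stores, neither of which ever relaunches a product.

Second, we answer Question 2 in the affirmative (Theorem 2). If $k$ products have been relaunched, then (RO) has an exact mixed-integer formulation of size $O((k+3)!\,n^2M^3)$, where $n$ is the number of products. The case $k=0$ already includes every nested history and every history in which each product has a single selling period. We also prove that (RO) is NP-hard for nested histories (Theorem 3), so a polynomial-time algorithm cannot be expected to replace either Sturt's formulation or ours.

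Third, we answer Question 3 in the affirmative (Theorem 4). For any history, an expected polynomial number of solver calls yields a lottery that is within $1-\epsilon$ of the best lottery, together with a choice model that certifies this. A coin flip between two assortments can multiply the guaranteed revenue by $\Omega(M)$ in instances where no single assortment improves it at all (Proposition 3).

Wang et al. (2024) earlier showed that randomization can raise worst-case revenue in assortment problems, including under ranking-based models. Our results show that it also lowers the computational complexity. The tools behind Theorem 4 are known, and we credit them in §5.

The model is introduced in §2, the three questions are answered in §§3–5, and §6 concludes. Complete proofs are in Appendices A–D.

**Notation and Terminology.** We write $[a,b]$ for the integers from $a$ to $b$. An *oracle algorithm* may solve any mixed-integer linear optimization problem that it writes down in one step. Up to polynomial factors, this is the same as having an NP oracle. A formulation is *compact* if it can be constructed in polynomial time. The class $\Sigma_2^p$ consists of the problems of the form $\exists x\,\forall y\,Q(x,y)$, where $x$ and $y$ have polynomial length and $Q$ is decidable in polynomial time. The complements of these problems form $\Pi_2^p$. If the two classes are equal, then the polynomial hierarchy collapses.

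## 2. Problem Setting

The products are $\mathcal N=\{1,\dots,n\}$, and $\mathcal N_0=\mathcal N\cup\{0\}$ includes the no-purchase option. The revenues $r_i>0$ are distinct, $r_0=0$, and $r_{\max}=\max_i r_i$. The assortments are $\mathcal S=\{S\subseteq\mathcal N_0:0\in S\}$.

A ranking $\sigma$ is a linear order of $\mathcal N_0$, and $c_\sigma(S)$ is its first element in $S$. A customer *accepts* a product if she ranks it ahead of $0$. For a distribution $\lambda$ over rankings, let

$$\mathscr D_i^\lambda(S)=\Pr_{\sigma\sim\lambda}[c_\sigma(S)=i],\qquad \mathscr R^\lambda(S)=\sum_{i\in S}r_i\mathscr D_i^\lambda(S).$$

The firm's *history* is a list $S_1,\dots,S_M\in\mathcal S$, whose indices we call *periods*. Its data are the purchase frequencies $v_{m,i}$ for $i\in S_m$. All input numbers are rational. We assume that

$$\mathcal U=\{\lambda:\mathscr D_i^\lambda(S_m)=v_{m,i}\text{ for all }m\text{ and }i\in S_m\}$$

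is nonempty. This is the model of Sturt (2025) with radius $\eta=0$.

Let $\mathcal M_i=\{m:i\in S_m\}$. Product $i$ is *relaunched* if $\mathcal M_i$ is neither empty nor an interval. A history is *relaunch-free* if no product is relaunched.

A *lottery* $\mu$ is a distribution over $\mathcal S$, with revenue $\mathscr R^\lambda(\mu)=\sum_S\mu_S\mathscr R^\lambda(S)$. For an assortment or a lottery, write $W(\cdot)=\min_{\lambda\in\mathcal U}\mathscr R^\lambda(\cdot)$. We compare three quantities:

$$P=\max_m\sum_{i\in S_m}r_iv_{m,i},\qquad V^{\rm RO}=\max_S W(S),\qquad V^{\rm LO}=\max_\mu W(\mu).$$

These are the revenue of the best past assortment, the value of (RO), and the value of the best lottery.

**Proposition 1.** $\displaystyle P\le V^{\rm RO}\le V^{\rm LO}=\min_{\lambda\in\mathcal U}\max_{S\in\mathcal S}\mathscr R^\lambda(S)\le MP.$

In particular, keeping the best past assortment is an $M$-approximation for (RO).

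## 3. Answer to Question 1

Our main result says that this trivial guarantee is nearly the best available, even with a solver.

**Theorem 1.** *Deciding whether $V^{\rm RO}>P$ is $\Sigma_2^p$-complete. For every fixed $\delta\in(0,1)$, it is $\Sigma_2^p$-hard to distinguish*

$$V^{\rm RO}=P\qquad\text{from}\qquad V^{\rm RO}\ge M^{1-\delta}P,$$

*even if $P>0$ and the history is the concatenation of two relaunch-free histories.*

**Corollary 1.** *Suppose that $\Sigma_2^p\ne\Pi_2^p$, and fix $\delta\in(0,1)$. No oracle algorithm with expected polynomial running time always returns an assortment $S$ with $W(S)\ge V^{\rm RO}/M^{1-\delta}$. Moreover, (RO) has no compact mixed-integer formulation.*

### 3.1. Overview of Proof of Theorem 1

We reduce from the question of whether there is an $x$ such that no $y$ satisfies a formula $\varphi(x,y)$. The assortment will encode $x$, and the choice model will encode $y$. The difficulty is that the adversary must be able to move the entire market to any satisfying assignment while leaving every purchase frequency unchanged.

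The first step, Lemma 3, shows that exact purchase frequencies can simulate upper bounds on purchase frequencies. It adds customers who fill the gap between each frequency and its bound while generating little revenue.

The second step uses such bounds to encode a truth assignment in each ranking. A random bit masks the assignment, so that all satisfying assignments look alike in the data. The firm chooses among products $z_{j,b}$, each representing the statement $x_j=b$, and a premium product $e$. The adversary has two kinds of response:

- It can encode a satisfying assignment $(x',y')$. Customers must then accept the products that disagree with $x'$.
- It can select an index $j$. A small fraction of customers must then accept $e$. The adversary can divert all of them to cheaper products only if the firm offers both $z_{j,0}$ and $z_{j,1}$.

The evidence for each required purchase is spread over $K$ past assortments. Every past assortment therefore earns little, whereas a correct $x$ earns nearly $K$ times as much. The details are in Appendix B.

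## 4. Answer to Question 2

### 4.1. Mixed-Integer Optimization Reformulation

Theorem 1 uses two relaunch-free histories. For a single one, the barrier disappears.

**Theorem 2.** *If $k$ products are relaunched, then (RO) has a mixed-integer linear formulation with $n$ binary variables and $O((k+3)!\,n^2M^3)$ continuous variables and constraints. The formulation is compact whenever $k=O(\log n/\log\log n)$.*

We now construct the formulation. Let $x\in\{0,1\}^{\mathcal N_0}$ be the incidence vector of $S$, so that $x_0=1$. Linear programming duality gives

$$W(S)=\max_\alpha\Big\{\sum_m\sum_{i\in S_m}v_{m,i}\alpha_{m,i}+H(x,\alpha)\Big\},\tag{1}$$

where

$$H(x,\alpha)=\min_\sigma\Big\{r_{c_\sigma(S)}-\sum_m\alpha_{m,c_\sigma(S_m)}\Big\}.$$

We compute $H$ by dynamic programming. To see the idea, suppose that $k=0$, and consider the lowest-ranked product that a customer ever chooses. In a period when she chooses it, none of her other choices is available. That period therefore separates her other choices into two independent groups. A related decomposition is used for independent sets in max point-tolerance graphs (Catanzaro et al. 2017).

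A *template* $\tau$ consists of a product $j\in\mathcal N_0$ and an ordering of the set formed by $j$ and the relaunched products. The product $j$ represents the customer's choice from $S$. We call the $\kappa\le k+1$ ordered products *special*, and give the $t$-th of them *level* $2t$. All other members of $\mathcal N_0$ are *ordinary*.

Given a template, a *piece* is a triple $\pi=(i_\pi,I_\pi,\ell_\pi)$ of one of two kinds:

- $i_\pi$ is special, $I_\pi$ is a maximal nonempty interval in $\mathcal M_{i_\pi}$, and $\ell_\pi$ is the level of $i_\pi$.
- $i_\pi$ is ordinary, $I_\pi=\mathcal M_{i_\pi}\ne\emptyset$, and $\ell_\pi\in\{1,3,\dots,2\kappa+1\}$.

Period $m$ is *open* to $\pi$ if $m\in I_\pi$ and $S_m$ contains no special product of level less than $\ell_\pi$. Define

$$g(\pi,m)=-\alpha_{m,i_\pi}+r_{\max}\,x_{i_\pi}\,\mathbb I\{\ell_\pi<\text{level of }j\}.$$

For $\ell\in[1,2\kappa+1]$, set $F_\ell=G_\pi=0$ on empty intervals. For $1\le a\le b\le M$, define

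$$F_\ell[a,b]=\min_{\substack{\pi:\ \ell_\pi\le\ell,\ I_\pi\subseteq[a,b]\\ m\text{ open to }\pi}}\big\{F_{\ell_\pi}[a,m-1]+g(\pi,m)+G_\pi[m+1,b]\big\},\tag{2}$$

$$G_\pi[a,b]=\min\Big\{F_{\ell_\pi}[a,b],\ \min_{\substack{m\in[a,b]\\ m\text{ open to }\pi}}\big\{F_{\ell_\pi}[a,m-1]+g(\pi,m)+G_\pi[m+1,b]\big\}\Big\}.\tag{3}$$

An empty minimum is $+\infty$. A superscript $\tau$ indicates the template.

**Proposition 2.** *For every $x$ and $\alpha$,*

$$H(x,\alpha)=\min_\tau\Big\{r_j+r_{\max}(1-x_j)+r_{\max}\sum_{i\text{ special and before }j}x_i+F^\tau_{2\kappa+1}[1,M]\Big\}.\tag{4}$$

Each expression inside a minimum in (2)–(4) is affine in $(x,\alpha,F,G)$. We can thus use the standard passage from dynamic programs to linear constraints (Martin et al. 1990). Treat $x,\alpha,H,F,G$ as decision variables, and require each left-hand side of (2)–(4) to be at most every expression in its minimum. Maximizing $\sum v_{m,i}\alpha_{m,i}+H$ gives the formulation of Theorem 2.

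**Remark 1.** Linear business constraints on $x$ can be added directly. If the frequencies need only be fitted within distance $\eta$ in the $\ell_1$- or $\ell_\infty$-norm, then duality subtracts $\eta\|\alpha\|_*$ from the objective of (1), where $\|\cdot\|_*$ is the dual norm. Theorem 2 therefore holds for every radius $\eta\ge0$.

### 4.2. Discussion of the Reformulation

The binary variables reflect a real difficulty, even in the case studied by Sturt (2025).

**Theorem 3.** *Problem (RO) is NP-hard when the past assortments are nested, even if each is obtained from its predecessor by adding one product.*

Both theorems of this section are proved in Appendix C.

## 5. Answer to Question 3

Proposition 1 shows that $V^{\rm LO}=P$ exactly when the best past assortment is optimal under some model in $\mathcal U$. A lottery thus guarantees an improvement whenever the data rule out the optimality of the status quo. Single assortments can miss a very large improvement of this kind.

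**Proposition 3.** *There are instances with arbitrarily large $M$ in which $V^{\rm RO}=P>0$, while a fair lottery $\mu$ over two assortments has $W(\mu)=\Omega(M)\,P$.*

Although lotteries offer the stronger guarantee, they are easier to compute.

**Theorem 4.** *There is an oracle algorithm that, given any instance and $\epsilon\in(0,1)$, returns a lottery $\mu$ and a model $\bar\lambda\in\mathcal U$ with*

$$W(\mu)\ \ge\ \max_{S\in\mathcal S}\mathscr R^{\bar\lambda}(S)-\epsilon P\ \ge\ (1-\epsilon)V^{\rm LO}\ \ge\ (1-\epsilon)V^{\rm RO}.$$

*Its expected running time is polynomial in $1/\epsilon$ and the length of the input.*

Fortnow et al. (2008) showed that succinctly described zero-sum games can be solved to additive accuracy with an NP oracle. Our algorithm is the perturbed-leader method of Kalai and Vempala (2005), whose use with optimization oracles was developed by Dudík et al. (2020). The additional ingredient is Lemma 1, which bounds the relevant payoffs by $MP$. It makes the guarantee multiplicative and the number of rounds independent of the prices.

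In each round, the firm forms a lottery by solving randomly perturbed assortment problems under the models found so far. It then adds a worst-case model for that lottery. The analysis is in Appendix D.

## 6. Conclusion and Future Research

Unless the polynomial hierarchy collapses, robust assortment optimization has no general compact formulation, and a solver cannot improve much on the approximation guarantee of the status quo. The obstacle disappears if few products have been relaunched or if the firm is willing to randomize.

Our results concern worst-case complexity, and we report no computational study. The formulation of Theorem 2 is large, so its practical use will probably require constraint generation, with (2)–(4) serving as the separation routine. We have also treated the history as given. We do not resolve how many adaptively chosen assortments a firm must test to find a near-optimal one.

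---

# Technical Proofs

## Appendix A. Proof of Proposition 1 and Preliminary Results

Let $\bar r(\sigma)=\max_m r_{c_\sigma(S_m)}$. A ranking is *trimmed* if it accepts no product with revenue greater than $\bar r(\sigma)$. A model is trimmed if all rankings in its support are trimmed.

**Lemma 1.** *Every $\lambda\in\mathcal U$ can be converted into a trimmed model in $\mathcal U$ without increasing the revenue of any assortment. Every trimmed $\lambda\in\mathcal U$ satisfies*

$$\mathscr R^\lambda(S)\le\sum_\sigma\lambda_\sigma\bar r(\sigma)\le MP\qquad\text{for all }S\in\mathcal S.$$

*Proof.* In each ranking $\sigma$, move the products with revenue greater than $\bar r(\sigma)$ to the end. If $c_\sigma(S)$ is not moved, then the choice from $S$ is unchanged. This applies to every past assortment. If $c_\sigma(S)$ is moved, then the new choice is an unmoved option, because $0\in S$ is unmoved. The new choice is therefore cheaper.

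The first inequality follows from the definition of a trimmed ranking. The second follows by averaging $\bar r(\sigma)\le\sum_m r_{c_\sigma(S_m)}$. ∎

*Proof of Proposition 1.* The first inequality holds because $W(S_m)=\sum_i r_iv_{m,i}$. The second holds because an assortment is a lottery. The equality is the minimax theorem for a bilinear function on two polytopes. The last inequality follows from Lemma 1. ∎

**Lemma 2.** *Given a lottery $\mu$ as an explicit list, some minimizer of $\mathscr R^\lambda(\mu)$ over $\mathcal U$ has a description of polynomial length. An oracle algorithm can find one in polynomial time.*

*Proof.* The polytope $\mathcal U$ is defined by nonnegativity and at most $M(n+1)$ equations with coefficients in $\{0,1\}$. Each vertex has at most that many nonzero components, and these have polynomial length by Cramer's rule.

The question of whether some such short model in $\mathcal U$ has $\mathscr R^\lambda(\mu)\le\theta$ is therefore in NP. It remains in NP if a prefix of the description is prescribed. Binary search finds the optimal value, which is a rational number of polynomial length. Prefix search then finds a minimizer. ∎

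## Appendix B. Proofs of Theorem 1, Corollary 1, and Proposition 3

### B.1. Simulating Upper Bounds

A *ceiling system* consists of:

- products $\mathcal N$ with distinct positive revenues and $r_{\max}\ge1$;
- distinct assortments $Q_1,\dots,Q_M$, called *tests*, divided into two nonempty relaunch-free lists;
- a *ceiling* $u_{m,i}\in[0,1]$ for each $m$ and $i\in Q_m$.

A model $\lambda$ *respects* the system if $\mathscr D_i^\lambda(Q_m)\le u_{m,i}$ for all $m$ and $i\in Q_m$. Let $u_i$ be the largest ceiling of $i$, or zero if $i$ is in no test. Let $\Gamma=\sum_i r_iu_i$.

**Lemma 3.** *Given a ceiling system and $B\ge\Gamma+2$, one can construct in polynomial time a number $Z>0$ and an instance of (RO) on a superset of $\mathcal N$. Its $M+4$ past assortments form two relaunch-free lists, and it has the following properties.*

*(a) $P=B/Z$.*

*(b) For each $\lambda'\in\mathcal U$, some $\lambda$ respecting the system satisfies $Z\mathscr R^{\lambda'}(S)\ge\mathscr R^\lambda(S)$ for all assortments $S\subseteq\mathcal N_0$.*

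*(c) For each $\lambda$ respecting the system, some $\lambda'\in\mathcal U$ satisfies*

$$Z\mathscr R^{\lambda'}(S)\le\max\{B,\ \mathscr R^\lambda(S\cap\mathcal N_0)+\Gamma+2\}$$

*for every assortment $S$ of the new instance.*

*Proof.* Put $\theta=1/r_{\max}$ and $Z=1+\theta+\sum_{i\in\mathcal N_0}u_i$. Add products $a_0,\dots,a_M$, called *absorbers*. Give them distinct positive revenues that are smaller than $1/Z$ and than every original revenue. Also add a product $h$ with revenue $B/\theta$.

We describe sales in a market of total mass $Z$, so frequencies are obtained by dividing by $Z$.

1. Replace $Q_m$ by $Q_m\cup\{a_m\}$. Each $i\in Q_m$ has sales $u_{m,i}$, and $a_m$ has the remainder.
2. Append to each list the assortment $\{0,a_0\}\cup\{a_m:Q_m\text{ is in the other list}\}$. Then append $\{0,a_0\}$ to the first list. In these three assortments, $0$ has sales $1$ and $a_0$ has sales $Z-1$.
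3. Append $\{0,h\}$ to the first list, with sales $\theta$ for $h$ and the remainder for $0$.

Both lists remain relaunch-free. The total revenues are at most $\Gamma+1$ in item 1, at most $1$ in item 2, and exactly $B$ in item 3. This proves (a).

For (b), consider the customers who do not accept $a_0$. They have mass one, by the sales of $\{0,a_0\}$. Only they can choose $0$ from the other two assortments in item 2, so all of them do. Hence they accept no absorber, and their choices from $Q_m\cup\{a_m\}$ are their choices from $Q_m$. Their rankings, restricted to $\mathcal N_0$, form the required $\lambda$.

For (c), let $\Delta_{m,i}=u_{m,i}-\mathscr D_i^\lambda(Q_m)$ for $i\in Q_m$, and let $\Delta_{m,i}=0$ otherwise. Then $0\le\Delta_{m,i}\le u_i$. We build $\lambda'$ from three groups of customers.

- A unit mass follows $\lambda$, with the new products placed last.
- For each $i\in\mathcal N_0$, a mass $u_i$ is indexed uniformly by $t\in(0,u_i]$. Customer $t$ ranks $a_0$ first, then every $a_m$ with $\Delta_{m,i}<t$, and then $i$. She accepts nothing else.
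- A mass $\theta$ ranks $a_0,\dots,a_M$ first, then all of $\mathcal N$, then $h$, and then $0$.

In $Q_m\cup\{a_m\}$, the second group adds exactly $\Delta_{m,i}$ to the sales of each $i\in Q_m$. All remaining customers of the last two groups choose $a_m$. Item 1 is thus satisfied, and items 2 and 3 are immediate.

If $S\subseteq\{0,h\}$, then its total revenue is at most $B$. Otherwise nobody buys $h$, and absorber sales earn at most $1$. Purchases from $\mathcal N$ by the three groups earn at most $\mathscr R^\lambda(S\cap\mathcal N_0)$, $\Gamma$, and $\theta r_{\max}=1$, respectively. ∎

### B.2. Construction of the Ceiling System

Let $\varphi(x,y)$ be a formula in conjunctive normal form, with $x\in\{0,1\}^p$, $y\in\{0,1\}^q$, and $p\ge1$. Call $x$ *winning* if $\varphi(x,y)=0$ for all $y$. Deciding whether a winning $x$ exists is $\Sigma_2^p$-complete (Stockmeyer 1976, Wrathall 1976).

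We may assume that a satisfying assignment $(x^\circ,y^\circ)$ is known. Indeed, adding a new $x$-variable to every clause creates one without changing the answer. Fix an integer $K\ge2$, and let $\mathbb Z_K$ denote the integers modulo $K$.

**Switches.** We use the following Boolean variables, called *switches*, each with a target probability of being true:

- $w,\xi_1,\dots,\xi_p,\zeta_1,\dots,\zeta_q$, with target $1/2$;
- $d_{j,s}$ for $j\in[0,p+1]$ and $s\in\mathbb Z_K$, with target $1/K$.

The target of a negated switch is one minus the target of the switch. An assignment of the switches *encodes* $(x',y')$, where $x'_j=\xi_j\oplus w$ and $y'_j=\zeta_j\oplus w$.

**Clauses.** There are four families of clauses on the switches.

- **(C1)** For each clause of $\varphi$, include two clauses which together state that $(x',y')$ satisfies it, one for each value of $w$.
- **(C2)** For $j\in[0,p+1]$, include $\bigvee_s d_{j,s}$. For $j\in[1,p]$ and $s\in\mathbb Z_K$, include $\neg d_{0,s}\vee d_{j,s}\vee d_{j,s+1}$.
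- **(C3)** For $j\in[1,p]$, $b,\omega\in\{0,1\}$, and $s\in\mathbb Z_K$, include the clause that is false exactly when $d_{0,s}=\dots=d_{p,s}=1$, $w=\omega$, and $x'_j\ne b$.
- **(C4)** For $j\in[1,p]$, $b\in\{0,1\}$, and $s\in\mathbb Z_K$, include the clause that is false exactly when $d_{0,b}=1$, $d_{j,b}=0$, and $d_{p+1,s}=1$.

**Products and tests.** Each switch and each negated switch is a product, called a *literal*. There are also products $z_{j,b}$ for $j\in[1,p]$ and $b\in\{0,1\}$, and a product $e$. The tests introduce further products called *copies*. Every unspecified ceiling equals one.

The second list has one test for each clause. The test contains $0$, with ceiling zero, and a new copy of each literal in the clause. In addition:

- a (C3) test with indices $(j,b,\omega,s)$ contains $z_{j,b}$, with ceiling $1/K$;
- a (C4) test with indices $(j,b,s)$ contains $e$, with ceiling $1/K^2$, and a new copy of each $z_{j',b'}\ne z_{j,b}$, with ceiling zero.

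The first list consists of the following tests.

| Test | Included for | Ceiling |
|---|---|---|
| $\{0,\ell\}$ | each literal $\ell$ | the target of $\ell$, on $\ell$ |
| $\{0,\ell,\neg\ell\}$ | each switch $\ell$ | zero, on $0$ |
| $\{0,\ell,\ell'\}$ | each copy $\ell'$ of a literal $\ell$ | zero, on $\ell'$ |
| $\{0,z,z'\}$ | each copy $z'$ of a product $z=z_{j,b}$ | zero, on $z$ |

Both lists can be ordered to be relaunch-free. In the second list, group the (C3) tests by $(j,b)$ and keep the (C4) tests together. In the first list, group the tests by their switch or $z$-product. Within the group of a switch $\ell$, put $\{0,\ell,\neg\ell\}$ after the other tests containing $\ell$ and before the other tests containing $\neg\ell$. Each copy occurs once in each list.

**Revenues.** The literals and all copies have distinct positive revenues with sum at most one. The products $z_{j,b}$ have distinct revenues in the real interval from $K$ to $K+1$, and $r_e=K^2$. Hence

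$$\Gamma\le1+2p\,\frac{K+1}{K}+1\le3p+2.\tag{5}$$

### B.3. Analysis of the Ceiling System

For $x\in\{0,1\}^p$, let $S_x=\{0,e,z_{1,x_1},\dots,z_{p,x_p}\}$.

**Claim 1.** *Let $\lambda$ respect the system. With probability one, a customer's accepted literals form an assignment of the switches with $\varphi(x',y')=1$, and each $j\in[0,p+1]$ has a unique $s_j$ with $d_{j,s_j}=1$. For every $x$,*

$$\mathscr R^\lambda(S_x)\ge K\Pr[s_0=\dots=s_p,\ x'\ne x]+K\max_{j\in[1,p]}\Pr[s_j\ne s_0].\tag{6}$$

*Proof.* All statements about customers hold with probability one. A customer accepts at least one of $\ell$ and $\neg\ell$. The two acceptance probabilities are at most their targets, which sum to one. She therefore accepts exactly one, and each literal is accepted with exactly its target probability.

The test $\{0,\ell,\ell'\}$ shows that a customer who accepts $\ell'$ also accepts $\ell$. Thus, if a clause is false for her, she accepts none of the literal copies in its test. She cannot choose an option with ceiling zero from that test. It follows that:

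- every clause in (C1) and (C2) is true;
- if a (C3) clause is false, then she accepts its product $z_{j,b}$;
- if a (C4) clause is false, then she chooses $e$ from its test.

The clauses (C1) give $\varphi(x',y')=1$. For each $j$, at least one $d_{j,s}$ is true, and their probabilities sum to one. Hence $s_j$ is unique and uniformly distributed.

For $j\in[1,p]$, the clauses (C2) give $s_j\in\{s_0,s_0+1\}$. Put $\beta_s=\Pr[s_0=s,\ s_j\ne s_0]$. Then

$$\frac1K=\Pr[s_j=s]=\frac1K-\beta_s+\beta_{s-1},$$

so $\beta_s$ does not depend on $s$. Consequently,

$$\Pr[s_0=b,\ s_j\ne s_0]=\frac1K\Pr[s_j\ne s_0]\qquad\text{for }b\in\{0,1\}.\tag{7}$$

We now identify two disjoint groups of buyers from $S_x$.

First, suppose that $s_0=\dots=s_p$ and $x'_j\ne x_j$ for some $j$. Then a (C3) clause with $b=x_j$ is false. The customer accepts $z_{j,x_j}$ and therefore pays at least $K$.

Second, fix $j$, put $b=1-x_j$, and suppose that $s_0=b$ and $s_j\ne s_0$. The (C4) clause $(j,b,s_{p+1})$ is false. The customer therefore prefers $e$ to $0$ and to a copy of each $z\ne z_{j,b}$. If she accepts such a $z$, the test $\{0,z,z'\}$ shows that she prefers its copy to $z$. Since $z_{j,b}\notin S_x$, she buys $e$ and pays $K^2$.

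Adding the two contributions and using (7) proves (6). ∎

**Claim 2.** *Some model respects the system. If no $x$ is winning, then for every assortment $S$ some such model has $\mathscr R^\lambda(S)\le4$.*

*Proof.* We define two families of models. In both, $w$, $s_0$, and $s_{p+1}$ are independent and uniform. A customer ranks the following, in order: her true literals, their copies, the copies of her assigned $z$-products, her assigned $z$-products, $e$ if it is assigned to her, and $0$.

- **Model $\lambda^{x,y}$**, for $\varphi(x,y)=1$. Set $(x',y')=(x,y)$ and $s_1=\dots=s_p=s_0$. Every customer is assigned $z_{j,1-x_j}$ for all $j$.
- **Model $\lambda^j$**, for $j\in[1,p]$. Set $(x',y')=(x^\circ,y^\circ)$ and $s_j=s_0+1$, and set $s_{j'}=s_0$ for the other $j'\in[1,p]$. A customer with $s_0=b\in\{0,1\}$ is assigned $z_{j,b}$ and $e$. Other customers are assigned nothing.

Each literal is true with its target probability, so these rankings respect the first list. In the second list, a customer chooses a literal copy whenever the clause is true. It remains to check the false clauses.

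Under $\lambda^{x,y}$, only (C3) clauses with $b=1-x_j$ can be false. Each is false with probability $1/(2K)$, and the customer then chooses $z_{j,b}$.

Under $\lambda^j$, only (C4) clauses with first index $j$ can be false. The clause $(j,b,s)$ is false with probability $1/K^2$. Its test contains no copy of $z_{j,b}$, so the customer then chooses $e$. Both families therefore respect the system.

Suppose that $S$ contains both $z_{j,0}$ and $z_{j,1}$ for some $j$. Under $\lambda^j$, nobody buys $e$, and the revenue is at most $1+2(K+1)/K\le4$.

Otherwise, choose $x$ such that every $z$-product in $S$ belongs to $S_x$. Since $x$ is not winning, some $y$ satisfies $\varphi(x,y)=1$. Under $\lambda^{x,y}$, customers can buy only literals and copies from $S$, so the revenue is at most one. ∎

### B.4. Proof of Theorem 1

By Lemma 2, $V^{\rm RO}>P$ holds exactly when there is an $S$ such that every model in $\mathcal U$ of polynomial description length has $\mathscr R^\lambda(S)>P$. This proves membership in $\Sigma_2^p$.

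For hardness, apply Lemma 3 to the system of Appendix B.2 with $B=3p+8$. By (5), $B\ge\Gamma+6$. Claim 2 and Lemma 3(c) show that $\mathcal U\ne\emptyset$.

If no $x$ is winning, the same two results give $W(S)\le B/Z=P$ for every $S$. Hence $V^{\rm RO}=P$.

If $x$ is winning, then $x'\ne x$ with probability one under every model that respects the system. Since

$$\Pr[s_0=\dots=s_p]+\sum_{j=1}^p\Pr[s_j\ne s_0]\ge1,$$

inequality (6) gives $\mathscr R^\lambda(S_x)\ge K/p$. Lemma 3(a) and (b) then give

$$\frac{V^{\rm RO}}P\ge\frac{K}{p(3p+8)}\ge\frac K{11p^2}.$$

Let $L\ge p+q$ be the length of the formula, including its list of variables. Counting tests and copies shows that the final instance has $M\le CL^2K$ past assortments, for an absolute integer constant $C$. Choose $K=(11CL^4)^{\lceil1/\delta\rceil}$. The reduction takes polynomial time, and

$$\frac K{11p^2}\ge CL^2K^{1-\delta}\ge M^{1-\delta}.\qquad∎$$

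### B.5. Proof of Corollary 1

Run the supposed algorithm on the instances of Theorem 1 with parameter $\delta/2$. In the first case its output has $W(S)\le P$. In the second it has $W(S)\ge M^{\delta/2}P>P$. Lemma 2 lets us determine which inequality holds. Thus $\Sigma_2^p\subseteq\mathrm{ZPP}^{\rm NP}\subseteq\Pi_2^p$, where $\mathrm{ZPP}^{\rm NP}$ is zero-error expected polynomial time with an NP oracle. This implies $\Sigma_2^p=\Pi_2^p$.

A compact formulation would distinguish the two cases with one solver call, with the same consequence. ∎

### B.6. Proof of Proposition 3

Use the construction with $p=1$ and the empty formula, which is always true. No $x$ is winning, so $V^{\rm RO}=P$.

Let $\mu$ choose $S_x$ for a uniform $x\in\{0,1\}$. Averaging (6) gives

$$\mathscr R^\lambda(\mu)\ge\frac K2\Pr[s_1=s_0]+K\Pr[s_1\ne s_0]\ge\frac K2$$

for every $\lambda$ that respects the system. Since $B=11$, Lemma 3 gives $W(\mu)\ge KP/22$. Finally, $M=\Theta(K)$. ∎

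## Appendix C. Proofs of Technical Results from §4

### C.1. Proof of Proposition 2

Fix a template. In a sequence of pieces, a period is *owned* by the first piece whose interval contains it. A *stack on $[a,b]$* is a sequence of pieces such that:

- the levels are nondecreasing, and all intervals lie in $[a,b]$;
- every piece owns at least one period;
- every owned period is open to its owner.

The *cost* of a stack is the sum of $g(\pi,m)$ over all owned periods $m$ and their owners $\pi$. A stack is *complete* if every period of $[a,b]$ is owned. No ordinary product occurs twice in a stack, since its second piece would own nothing.

**Step 1: Meaning of the recursion.** We claim that:

- $F_\ell[a,b]$ is the least cost of a complete stack on $[a,b]$ with levels at most $\ell$;
- $G_\pi[a,b]$ is the least value of the cost plus $\sum_{m\in[a,b]\text{ unowned}}g(\pi,m)$, over stacks on $[a,b]$ with levels at most $\ell_\pi$ whose unowned periods in $[a,b]$ are all open to $\pi$.

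If a period $m$ is unowned, every interval in the stack lies entirely on one side of $m$. The stack thus splits into stacks on $[a,m-1]$ and $[m+1,b]$. Conversely, two such stacks can be merged by level without changing any owner.

For $F$, delete the last piece $\pi$ and split at the first period that it owned. The left stack is complete, and the unowned periods of the right stack are open to $\pi$. Conversely, merging two such stacks and appending $\pi$ gives a complete stack. This is (2).

For $G$, either the stack is complete or we split at its first unowned period. This is (3). The claim follows by induction on the length of the interval.

**Step 2: The right side of (4) is at most $H$.** Given a ranking $\sigma$, take $j=c_\sigma(S)$ and order the special products according to $\sigma$. Give an ordinary product level $2t+1$ if exactly $t$ special products precede it. List the corresponding pieces in the order of $\sigma$, and delete those that own nothing.

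Period $m$ is owned by a piece of $c_\sigma(S_m)$. It is open to that piece, because no earlier product belongs to $S_m$. We therefore have a complete stack on $[1,M]$. Since $x_j=1$ and no product before $j$ belongs to $S$, every term involving $r_{\max}$ vanishes. The template and stack have total value $r_{c_\sigma(S)}-\sum_m\alpha_{m,c_\sigma(S_m)}$.

**Step 3: The right side of (4) is at least $H$.** Take a template and a complete stack on $[1,M]$. Sort all special products and the ordinary products of the stack by level, retaining the order of the stack within each level. Append the remaining products to obtain a ranking $\sigma$.

Let $\pi$ own period $m$. No special product before $i_\pi$ belongs to $S_m$, because $m$ is open to $\pi$. No ordinary product before $i_\pi$ belongs to $S_m$, because its piece precedes $\pi$ in the stack. Hence $c_\sigma(S_m)=i_\pi$.

The total value is therefore $r_j-\sum_m\alpha_{m,c_\sigma(S_m)}$ plus a nonnegative integer multiple of $r_{\max}$. If that multiple is positive, the value is at least $r_{c_\sigma(S)}-\sum_m\alpha_{m,c_\sigma(S_m)}$.

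If the multiple is zero, then $j\in S$ and no earlier special product belongs to $S$. No earlier ordinary product belongs to $S$ either, since each owns a period in which it would have been charged. Thus $c_\sigma(S)=j$, and the same bound holds. ∎

### C.2. Proof of Theorem 2

Fix $x$ and $\alpha$. By induction, every feasible value of $F$, $G$, or $H$ is at most the value given by (2)–(4).

Conversely, include an additional constant $C$ in every minimum of (2) and (3). The resulting values are finite and feasible. As $C$ grows, the originally finite values are eventually attained, and the others tend to infinity. The largest feasible value of the variable $H$ is therefore the right side of (4). Proposition 2 and (1) show that the best objective value for this $x$ is $W(S)$.

There are at most $(n+1)(k+1)!$ templates. Each has at most $2k+3$ levels and at most $(k+2)(n+1)M$ pairs $(\pi,m)$ with $m\in I_\pi$. There are $O(M^2)$ intervals. Each template thus contributes $O((k+2)^2nM^3)$ variables and constraints, which gives the stated size. ∎

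### C.3. Proof of Theorem 3

**Paths.** Suppose that products arrive one at a time, and that each past assortment contains all products that have arrived. At an arrival, a customer either keeps her choice or switches to the new product. Her successive choices form a *path* starting at $0$.

Fix a path and an assortment $S$, and let $i$ be the last member of $S$ on the path. If the path ends at $i$, then the customer chooses $i$ from $S$. Otherwise, let $i'$ follow $i$ on the path. The least revenue from $S$ among rankings with this path is

$$\min\big(\{r_i\}\cup\{r_j:j\in S\text{ arrives after }i'\}\big).\tag{8}$$

Indeed, $i$ is preferred to every other option present before $i'$ arrives, so no other choice is possible. To obtain the choice $i$, rank the path in reverse order and put all other products last. To obtain any $j$ in (8), move it immediately ahead of $i$. This preserves the path, because $i'$ is available whenever $j$ is.

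**Construction.** We reduce from minimum vertex cover on a graph $(V,E)$ with $E\ne\emptyset$. Replace each edge $uv$ by the three edges $ua$, $ab$, and $bv$, using two new vertices $a$ and $b$. The vertex cover number of the resulting graph $(V',E')$ exceeds the original by exactly $|E|$ (Poljak 1974).

Number $V'$ from $1$, with the $a$-vertices first, the $b$-vertices second, and $V$ last. Each vertex $j$ is a product. Set $r_j=j$ for the $a$-vertices and $r_j=8|E|^2j$ for the others.

For each $j\in V'$, add a product $j^+$ with revenue $r_j+1/2$ and a product $j^-$. The products $j^-$ have distinct revenues strictly between $0$ and $1$. All products $j^+$ arrive first, followed by $1^-,1,2^-,2,\dots$.

Generate the data from the following paths, and normalize by their total mass $Z$.

| Path | Included for | Mass |
|---|---|---|
| $0\to a\to u$ | each original edge | $1/r_a$ |
| $0\to a\to b$ | each original edge | $1/r_a$ |
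| $0\to a\to b\to v$ | each original edge | $1/r_b$ |
| $0\to j^+\to j^-$ | each $j\in V'$ | $w_j=1+2\sum_{i<j,\ ij\in E'}(r_j/r_i-1)$ |

The data determine the mass on each arc $i\to j$, which is the drop in the sales of $i$ when $j$ arrives. Every product with an outgoing arc has a unique incoming arc, so a path is determined by its last arc. A path can end only at a product with no outgoing arc or at a $b$-vertex. In the first case its mass is that of its last arc. In the second its mass is the final sales of $b$.

All models in $\mathcal U$ therefore have the same path masses. The adversary can choose rankings separately for each path, so $W(S)$ is the weighted average of the least revenues of the paths.

**Worst-case revenue.** Let $X=S\cap V'$, with incidence vector $x$. On the path $0\to j^+\to j^-$, the least revenue is below $1$ if $j^-\in S$ or $j^+\notin S$. In every case, it is at most $r_j+(1-x_j)/2$. By (8), this bound is attained when $S$ contains all the plus products and none of the minus products. That choice is also best for the other paths, so we adopt it.

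Revenues in $V'$ increase with the order of arrival. Each path through $V'$ thus earns the revenue of its last offered vertex, or zero if it has none. If its last arc is $i\to j$, then its contribution to $ZW(S)$ is

$$\frac{r_j}{r_i}x_j+(1-x_j)x_i+\varepsilon_{ij}=\Big(\frac{r_j}{r_i}-1\Big)x_j+\mathbb I\{x_i+x_j\ge1\}+\varepsilon_{ij}.$$

Here $\varepsilon_{ij}=0$ unless $i$ is a $b$-vertex, in which case $0\le\varepsilon_{ij}\le r_a/r_b\le1/(8|E|)$. These last arcs correspond one-to-one to the edges in $E'$. Summing over all paths and using the definition of $w_j$, we obtain

$$ZW(S)=\sum_jw_j\Big(r_j+\frac12\Big)+\#\{\text{edges of }E'\text{ covered by }X\}-\frac{|X|}2+\varepsilon(X),$$

where $0\le\varepsilon(X)\le1/8$.

Adding an endpoint of an uncovered edge raises the sum of the two middle terms by at least $1/2$. The maximum of that sum is therefore $|E'|$ minus half the vertex cover number of $(V',E')$. Since $\varepsilon(X)<1/2$, the value $V^{\rm RO}$ determines that number. ∎

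## Appendix D. Proof of Theorem 4

If $P=0$, return $\{0\}$ and any trimmed model in $\mathcal U$. Lemmas 1 and 2 show that this suffices. Otherwise, put

$$G=\Big\lceil\frac{9nM}\epsilon\Big\rceil,\qquad T=\Big\lceil\frac{3nGM}\epsilon\Big\rceil,\qquad N=\Big\lceil\frac{9M^2}{2\epsilon^2}\ln\big(4T(n+1)!\big)\Big\rceil.$$

**Algorithm.** For $t=1,\dots,T$, perform the following steps.

1. Draw $N$ independent uniform vectors $\gamma\in[1,G]^n$. For each, compute the lexicographically first maximizer $A_t(\gamma)$ over $S\in\mathcal S$ of
$$\sum_{i\in S\setminus\{0\}}\gamma_i+\sum_{s=1}^{t-1}f_s(S).\tag{9}$$
2. Let $\mu_t$ be the empirical distribution of these $N$ assortments.
3. Find a trimmed minimizer $\lambda_t\in\mathcal U$ of $\mathscr R^\lambda(\mu_t)$, and define $f_t(S)=\mathscr R^{\lambda_t}(S)/(MP)$.

Let $\mu$ be the lottery $\mu_t$ with the largest value of $W(\mu_t)$, and let $\bar\lambda=\frac1T\sum_t\lambda_t$. Return $(\mu,\bar\lambda)$ if

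$$W(\mu)\ge\max_S\mathscr R^{\bar\lambda}(S)-\epsilon P.\tag{10}$$

Otherwise, start again.

Step 3 takes polynomial time with the oracle by Lemmas 1 and 2, and Lemma 1 gives $0\le f_t\le1$. The maximizations in (9) and (10) involve explicit lists of rankings, so they also take polynomial time with the oracle.

By Proposition 1, inequality (10) implies the other inequalities of the theorem. It remains to show that each pass succeeds with probability at least $1/2$.

**Regret.** Fix any realization of $f_1,\dots,f_T$, and define $A_{T+1}$ by (9). Write $f_0(S)=\sum_{i\in S\setminus\{0\}}\gamma_i$. Induction on $T$ gives

$$\sum_{t=0}^Tf_t(A_{t+1}(\gamma))\ge\max_S\sum_{t=0}^Tf_t(S).$$

Since $0\le f_0\le nG$, it follows that

$$\sum_{t=1}^Tf_t(A_{t+1}(\gamma))\ge\max_S\sum_{t=1}^Tf_t(S)-nG.\tag{11}$$

Now let $\gamma$ be an independent uniform vector. Fix $i$ and all coordinates other than $\gamma_i$. The maximum of (9) over assortments containing $i$, minus its maximum over those omitting $i$, has the form $\gamma_i+\Delta_t$, where $\Delta_t$ does not depend on $\gamma_i$.

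Because $0\le f_t\le1$, we have $|\Delta_{t+1}-\Delta_t|\le1$. Thus $A_t(\gamma)$ and $A_{t+1}(\gamma)$ can disagree about $i$ only if $|\gamma_i+\Delta_t|\le1$. At most three values of $\gamma_i$ satisfy this condition, so

$$\Pr_\gamma[A_t(\gamma)\ne A_{t+1}(\gamma)]\le\frac{3n}G.$$

Combining this bound with (11) gives

$$\frac1T\sum_{t=1}^T\mathbb E_\gamma\,\mathscr R^{\lambda_t}(A_t(\gamma))\ \ge\ \max_S\mathscr R^{\bar\lambda}(S)-MP\Big(\frac{nG}T+\frac{3n}G\Big)\ \ge\ \max_S\mathscr R^{\bar\lambda}(S)-\frac{2\epsilon P}3.\tag{12}$$

**Sampling.** Condition on the rounds before $t$, and fix a trimmed ranking $\sigma$. Its revenue from every assortment lies between $0$ and $\bar r(\sigma)$. By Hoeffding's inequality, its mean revenues under $\mu_t$ and under $A_t(\gamma)$ differ by more than $\epsilon\bar r(\sigma)/(3M)$ with probability at most

$$2\exp\Big(-\frac{2N\epsilon^2}{9M^2}\Big)\le\frac1{2T(n+1)!}.$$

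With probability at least $1/2$, no such deviation occurs in any round for any trimmed ranking. On this event, averaging over $\sigma\sim\lambda_t$ and applying Lemma 1 gives

$$W(\mu_t)=\mathscr R^{\lambda_t}(\mu_t)\ge\mathbb E_\gamma\,\mathscr R^{\lambda_t}(A_t(\gamma))-\frac{\epsilon P}3\qquad\text{for every }t.$$

Together with (12), this proves (10). The expected number of passes is at most two. ∎
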